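# Periodicity and area spectrum of black holes in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proposal that the Euclidean period of a black hole fixes its area spacing assumes that a vibration frequency equals the surface gravity. We derive this relation for the scalar quasinormal modes of a black hole inside a mirror, and find where it fails. For every nonextremal Kerr–Newman black hole with the mirror below a critical radius, the $n$th overtone is exponentially close to $m\Omega_h+q\Phi_h-in\kappa$. The correspondence principle then gives $\Delta A=8\pi l_p^2$ with no small-spin, small-charge or near-horizon approximation. The critical radius always exceeds $5r_+/4$, and it is sharp: beyond it, a rotating or charged black hole has a strictly larger spacing, which we compute. As the mirror approaches the horizon, we prove that the same ladder of frequencies appears for any smooth nondegenerate Killing horizon with compact cross-section, in any dimension and without separability.

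**Keywords:** area spectrum; periodicity; quasinormal modes; black hole

## 1 Introduction

Quasinormal modes offer a classical way to test Bekenstein's proposal that the horizon area is quantized in steps of $8\pi l_p^2$ [1]. Hod [2] and Kunstatter [3] connected the two through Bohr's correspondence principle. Maggiore [4] took the transition frequency to be the difference between the moduli of neighbouring overtones. He recovered $8\pi l_p^2$ for a Schwarzschild black hole and suggested that periodicity in Euclidean time is the reason.

We set $G=c=1$, so that $l_p^2=\hbar$. Let $\kappa$, $\Omega_h$ and $\Phi_h$ be the surface gravity, angular velocity and electric potential of the horizon. For a mode with azimuthal number $m$ and charge $q$, write
$$\omega=m\Omega_h+q\Phi_h-i\kappa s. \tag{1}$$
Integer values of $s$ are the Matsubara frequencies of the Euclidean period $2\pi/\kappa$. Maggiore's rule in the corotating frame, combined with the first law $\delta M-\Omega_h\delta J-\Phi_h\delta Q=\kappa\,\delta A/8\pi$, reads
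$$\Delta A=8\pi l_p^2\,\big(|s_n|-|s_{n-1}|\big). \tag{2}$$
As in the earlier work, Eq. (2) is a postulate. What can be proved is the behaviour of the $s_n$.

For a Kerr black hole, Vagenas [5] and Medved [6] needed small angular momentum. Zeng, Liu and Liu [7] removed this restriction by equating the period of an outgoing wave with the Euclidean period, but did not derive that equality from a mode problem. The same spacing has been obtained from a reduced phase space [8] and from the WKB spectra of several kinds of scattering resonance [9]. The highly damped quasinormal modes of an isolated Kerr black hole do not give a single answer. The prolate family is spaced by an elliptic period [10, 11], while an oblate family is found numerically to be spaced by $\kappa$ [12, 13].

The Euclidean period describes thermal equilibrium, which in flat space requires a cavity [14]. For a Reissner–Nordström black hole with a mirror very close to the horizon, Hod [15] found $s_n\simeq n$ in a near-horizon approximation. Sakalli and Tokgoz [16] used this approximation to obtain area spectra of dilaton black holes. It does not control the limit $n\to\infty$ at a fixed mirror, which is the limit the correspondence principle requires. For that limit, Grozdanov, Movrin and Valach [17] obtained a Schwarzschild spacing that depends on the mirror position, and left the rotating case open. Separately, a *bounce radius* $r_b$ has been found to govern the convergence of mode sums of isolated black holes [13, 18–20].

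Here we show that $r_b$ decides whether periodicity fixes the spectrum. We consider a scalar field of any mass and charge that vanishes on a mirror. A quasinormal mode is a nonzero mode solution that is smooth on the future horizon (cf. [21]). "Highly damped" means $\operatorname{Re}s\to\infty$ with $\operatorname{Im}s$ bounded and the angular indices fixed. We prove three results.

(i) For every nonextremal Kerr–Newman black hole and every mirror radius $r_+<r_m<r_b$, there is exactly one highly damped mode for each large integer $n$, and
$$s_n=n+O(X_m^{\,n}). \tag{3}$$
Here $X_m<1$ is explicit and the rate is optimal. Moreover $r_b>5r_+/4$ for all spins and charges.

(ii) For $r_m>r_b$, the highly damped modes of a rotating or charged black hole are
$$s_n=s_*+\frac{\pi n}{\pi-\alpha}+o(1), \tag{4}$$
with a constant $s_*$ and an explicit angle $0<\alpha<\pi$. A Schwarzschild black hole then has no highly damped modes.

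(iii) For a general Killing horizon with a mirror at coordinate distance $\epsilon\to0$, there are modes
$$s=n-\frac{\lambda}{n}\,\epsilon^n+o(\epsilon^n) \tag{5}$$
for each $n\ge1$ and each eigenvalue $\lambda$ of an elliptic operator $G_n$ on the horizon cross-section. Modes of bounded angular frequency have no finite limits other than the positive integers.

In Sec. 2 we turn the mode condition of a Schwarzschild black hole into an integral over one Euclidean period. Sec. 3 extends the argument to a Kerr–Newman black hole. Sec. 4 treats mirrors beyond $r_b$ and gives the exact error in Eq. (3). Sec. 5 deals with general horizons, and Sec. 6 contains the conclusions.

## 2 Area spectrum of a Schwarzschild black hole

The metric is
$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2M}{r}, \tag{6}$$
and $\kappa=1/4M$. For a field of mass $\mu$ put $\Psi=e^{-i\omega t}Y_{\ell m}\,\psi/r$ and
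$$X=e^{\zeta}=\Big(\frac{r}{2M}-1\Big)e^{r/2M}. \tag{7}$$
The inverse is $r=2M[1+W_0(X/e)]$, where $W_0$ is the Lambert function. It is holomorphic and nonzero for $|X|<1$. The bounce radius $r_b\simeq2.557M$ corresponds to $X=1$. We place the mirror at $X_m=e^{\zeta_m}<1$.

The Klein–Gordon equation becomes
$$\frac{d^2\psi}{d\zeta^2}=\Big[\frac{s^2}{4}+s\,U(X;s)\Big]\psi, \tag{8}$$
with $4\kappa^2sU=f\,[\ell(\ell+1)/r^2+2M/r^3+\mu^2]$. Smoothness on the future horizon means that $X^{s/2}\psi$ is analytic at $X=0$. We take $\operatorname{Re}s>0$ and $|s|$ large, and use only the following property.

**(H)** $U$ is holomorphic in $s$ and in $|X|<1$, vanishes at $X=0$, and is bounded uniformly in $s$ on each disc $|X|\le\rho<1$.

The outgoing wave is $\psi_+=X^{s/2}g$, where
$$g(X)=1+\int_0^1(1-\tau^s)\,U(\tau X)\,g(\tau X)\,\frac{d\tau}{\tau}. \tag{9}$$
By (H), iteration of this Volterra equation gives a holomorphic $g$, uniformly bounded on each smaller disc. Cauchy's estimate and one integration by parts show that the term containing $\tau^s$ is $O(1/|s|)$. Hence
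$$g(X)=\exp\Big(\int_0^XU\,\frac{dX'}{X'}\Big)+O(1/|s|). \tag{10}$$
Fix $\rho\in(X_m,1)$. For large $|s|$, $g$ is bounded away from zero on $|X|\le\rho$. Thus $g^{-2}=\sum_{k\ge0}b_k(s)X^k$ with $|b_k|\le C\rho^{-k}$.

The solution that vanishes on the mirror is $\chi=\psi_+\int_{\zeta_m}^{\zeta}\psi_+^{-2}d\zeta'$. Since $\psi_+(\zeta+2\pi i)=e^{i\pi s}\psi_+(\zeta)$, we have
$$\chi(\zeta+2\pi i)=e^{-i\pi s}\chi(\zeta)+e^{i\pi s}E(s)\,\psi_+(\zeta), \tag{11}$$
where
$$E(s)=\int_{\zeta_m}^{\zeta_m+2\pi i}\frac{d\zeta}{\psi_+^2}. \tag{12}$$
The exponents at $X=0$ are $\pm s/2$, so $X^{s/2}\chi$ is analytic there exactly when it is single valued. Therefore *the quasinormal modes are the zeros of $E$*, whether or not $s$ is an integer.

The variable $\zeta/\kappa$ measures the round-trip time of a radial light ray, so the contour in Eq. (12) spans one Euclidean period. At integer $s$, the integral reduces to Motohashi's representation of the Matsubara residues [20].

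Integrating term by term gives
$$E(s)=X_m^{-s}\,(1-e^{-2\pi is})\sum_{k\ge0}\frac{b_kX_m^k}{s-k}. \tag{13}$$
Let $n$ be the positive integer nearest to $s$. Multiply the sum by $s$ and use $s/(s-k)=1+k/(s-k)$. The first part sums to $g(X_m)^{-2}$.

In the second part, consider $k\neq n$. The terms with $k\le|s|/2$ add up to $O(1/|s|)$. The others have $|s-k|\ge1/2$ and add up to an exponentially small quantity. So $E(s)=0$ is equivalent to
$$(s-n)\big[g(X_m)^{-2}+O(1/|s|)\big]+n\,b_n(s)X_m^n=0. \tag{14}$$
Every large root therefore satisfies
$$|s-n|\le Cn\,(X_m/\rho)^n. \tag{15}$$
Conversely, Rouché's theorem on the circle $|s-n|=1/4$ gives exactly one root $s_n$ for each large $n$.

Eq. (2) now yields
$$\Delta A=8\pi l_p^2\,\big[1+O\big(n(X_m/\rho)^n\big)\big]. \tag{16}$$
This is Maggiore's value, for every mirror inside $r_b$. Here (H) holds for all large $s$ with $\operatorname{Re}s>0$, so there are no other damped modes of large modulus. In particular, the mirror-dependent spacing of Ref. [17] cannot extend to $r_m<r_b$.

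## 3 Area spectrum of a Kerr–Newman black hole

The metric is
$$ds^2=-\frac{\Delta}{\varrho^2}(dt-a\sin^2\theta\,d\phi)^2+\varrho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\varrho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{17}$$
where $\varrho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$. We take $a\ge0$ and $M^2>a^2+Q^2$. The horizon quantities are
$$\kappa=\frac{r_+-r_-}{2(r_+^2+a^2)},\qquad\Omega_h=\frac{a}{r_+^2+a^2},\qquad\Phi_h=\frac{Qr_+}{r_+^2+a^2}. \tag{18}$$
With $\Psi=e^{-i\omega t+im\phi}R(r)S(y)$ and $y=\cos\theta$, the wave equation separates into
$$-\big[(1-y^2)S'\big]'+\Big[\frac{m^2}{1-y^2}+c^2y^2\Big]S=\Lambda S,\qquad c^2=a^2(\mu^2-\omega^2), \tag{19}$$
$$\Delta(\Delta R')'+\big[K^2-\Delta(\mu^2r^2+a^2\omega^2-2am\omega+\Lambda)\big]R=0, \tag{20}$$
where $K=(r^2+a^2)\omega-am-qQr$. Smoothness on the future horizon means that $(r-r_+)^{s/2}R$ is analytic at $r_+$. We work in a half-strip $|\operatorname{Im}s|\le b$, with $b$ arbitrary and $\operatorname{Re}s$ large. Our task is to establish (H).

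**The angular eigenvalue.** For $a=0$ we have $\Lambda=\ell(\ell+1)$. For $a>0$, let $H_0$ be the self-adjoint operator in Eq. (19) with $c$ replaced by $c_0=a\kappa\operatorname{Re}s$. Its $j$th eigenvalue is $\Lambda_j^0=(2j+1)c_0+O(1)$ for fixed $j=0,1,\dots$ [22, §30.9].

Since $c^2-c_0^2=O(c_0)$ and $c_0^2y^2\le H_0$, the operator $H_0^{-1/2}(c^2-c_0^2)y^2H_0^{-1/2}$ has norm at most $C/c_0$. As this perturbation is switched on, the spectrum stays in the discs $|\Lambda-\Lambda_j^0|\le C\Lambda_j^0/c_0$. For fixed $j$ and large $c_0$, the $j$th disc is disjoint from the others. It therefore contains one simple eigenvalue, holomorphic in $s$:
$$\Lambda_j=(2j+1)a\kappa s+O(1). \tag{21}$$
These are the prolate branches. By fixed angular indices we mean fixed $m$ and $j$.

**The normal form.** Eq. (20) now reads
$$\Delta(\Delta R')'=(\kappa^2s^2P+sB)R,\qquad P=(r^2+a^2)^2-a^2\Delta. \tag{22}$$
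Here $B$ is a polynomial in $r$, and $B=B_0+O(1/s)$ coefficientwise, with $B_0$ independent of $s$. It vanishes at $r_+$ because $K(r_+)=-i\kappa s(r_+^2+a^2)$. The substitutions
$$d\zeta=\frac{2\kappa\sqrt P}{\Delta}\,dr,\qquad\psi=P^{1/4}R,\qquad U=\frac{B}{4\kappa^2P}+\frac{(P^{1/4})_{\zeta\zeta}}{s\,P^{1/4}} \tag{23}$$
give Eq. (8). Property (H) follows if $X=e^\zeta$ maps a neighbourhood of $r_+$ that contains no zero of $P$ conformally onto the unit disc.

**The disc.** Suppose first that $a>0$. The polynomial $P=r^4+a^2r^2+2Ma^2r-a^2Q^2$ is strictly convex, with $P(0)\le0<P'(0)$ and $P(r_-)>0$. So it has two simple real zeros $r_2<0\le r_1<r_-$ and one simple zero $r_t$ in the upper half-plane.

In that half-plane, $z=\int_{r_t}^r\sqrt P\,dr/\Delta$ is defined up to sign. Choose the branch with $\sqrt P>0$ for $r>r_1$, and continue it just above the real axis. On $[r_2,r_1]$, $\operatorname{Re}z$ has a constant value $\eta$.

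To find $\eta$, note that $\sqrt P$ changes sign on passing above both real zeros, whereas $\sqrt P\simeq r^2$ along a large semicircle of radius $L$. The two continuations from $L$ to $-L$ thus give opposite branches, so
$$\operatorname{Re}z(L)+\operatorname{Re}z(-L)=2L+o(1).$$
Along the axis, the left side equals $2\eta+\mathrm{PV}\!\int_{-L}^L\sqrt{P_+}\,dr/\Delta$, where $P_+=\max(P,0)$. Also $\mathrm{PV}\!\int_{-L}^L(r^2+a^2)\,dr/\Delta=2L+o(1)$. Hence
$$\eta=\frac12\int_{-\infty}^{\infty}F\,dr,\qquad F=\frac{r^2+a^2-\sqrt{P_+}}{\Delta}. \tag{24}$$
Where $P\ge0$, we have $F=a^2/(r^2+a^2+\sqrt P)$. Where $P<0$, we have $a^2\Delta>(r^2+a^2)^2$. In both cases $0<F\le a^2/(r^2+a^2)$, so $0<\eta\le\pi a/2$.

It follows that $\operatorname{Re}z\ge\eta>0$ for $r<r_-$. On $(r_-,r_+)$ it decreases from $+\infty$ to $-\infty$, and on $(r_+,\infty)$ it increases from $-\infty$ to $+\infty$. It therefore has exactly two real zeros $r_a<r_+<r_b$, both simple. At infinity $z=\pm[r+2M\ln r+O(1)]$. So the set $\operatorname{Re}z=0$ leaves the upper half-plane through exactly three ends: $r_a$, $r_b$ and infinity.

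Three arcs of this set start at $r_t$. They cannot return to $r_t$, because $|\operatorname{Im}z|$ increases along them. They cannot meet or stop, because $dz\neq0$ elsewhere in the half-plane. Each of the three ends is therefore reached by one arc.

The arcs to $r_a$ and $r_b$, together with the segment $[r_a,r_b]$, bound a domain. Let $D$ be the union of this domain, its mirror image and $(r_a,r_b)$. Then $D$ contains neither $r_-$ nor a zero of $P$.

Normalize $\zeta(r_b)=0$. The residue of $d\zeta$ at $r_+$ is $1$, so $X$ is holomorphic in $D$ with one simple zero. Since $|X|=1$ on the boundary, $X$ maps $D$ conformally onto the unit disc. We have $X(r_t)=e^{i\alpha}$, where
$$\operatorname{Re}\int_{r_t}^{r_b}\frac{\sqrt P}{\Delta}\,dr=0,\qquad\alpha=2\kappa\,\bigg|\int_{r_t}^{r_b}\frac{\sqrt P}{\Delta}\,dr\bigg|\in(0,\pi). \tag{25}$$
For $Q=0$, this $r_b$ is the prolate bounce radius of Refs. [13, 19, 20].

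If $a=0$ and $Q\ne0$, take $r_t=0$. There $z\simeq r^3/3Q^2$, so three arcs again enter the upper half-plane. They have the same three ends available, and the construction is unchanged. The residues at $r_\pm$ give $\alpha=\pi(1-r_-^2/r_+^2)$.

**The size of the disc.** For $r>r_+$, Eq. (24) gives $\operatorname{Re}z\le r_*+\pi a/2$, where $r_*=\mathrm{PV}\!\int_0^r(r^2+a^2)\,dr/\Delta$. Use units with $r_+=1$, so that $r_-\ge a^2$, and put $h(u)=\ln(r/u-1)$. Partial fractions give
$$r_*=r+(1+r_-)\,h(1)-(r_-^2+a^2)\,\frac{h(r_-)-h(1)}{1-r_-}.$$
Since $-h'(u)\ge4/r$, at $r=5/4$ we obtain
$$\operatorname{Re}z\le\frac54-\ln4-\Big(\ln4+\frac{16}5\Big)a^2+\frac{\pi a}{2}\le\frac54-\ln4+\frac{\pi^2}{16(\ln4+16/5)}. \tag{26}$$
The last fraction is below $0.135$, while $\ln4-5/4>0.136$. Thus $r_b>5r_+/4$, as is also true for Schwarzschild.

Property (H) is now established, so Sec. 2 applies to every mirror with $r_m<r_b$. The highly damped modes and the area spacing are
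$$\omega_n=m\Omega_h+q\Phi_h-in\kappa+O\big(n(X_m/\rho)^n\big),\qquad\Delta A\to8\pi l_p^2, \tag{27}$$
where $X_m=\exp\big(-2\kappa\int_{r_m}^{r_b}\sqrt P\,dr/\Delta\big)$.

The corotating transition frequency tends to $\kappa$, which is the relation assumed in Ref. [7]. With this frequency, Kunstatter's invariant $\int(dM-\Omega_hdJ-\Phi_hdQ)/\kappa$ equals $A/8\pi$ at all spins and charges. The logarithmic term of Ref. [5] does not arise.

## 4 Area spectrum beyond the bounce radius

Now let $r_m>r_b$, so that $\zeta_m>0$. The function $r(\zeta)$ has period $2\pi i$ and continues along the positive real axis. It also continues across the imaginary axis, except at $\zeta_1=i\alpha$, $\zeta_2=i(2\pi-\alpha)$ and their translates. For Schwarzschild there is one such point per period, $\zeta_1=i\pi$.

For small $\delta>0$, Eq. (8) therefore holds on $\operatorname{Re}\zeta\le\delta$ with the wedges $|\arg(\zeta-\zeta_k)|\le\pi/8$ removed. Eqs. (11) and (12) remain valid for a contour that reaches this region along $\operatorname{Im}\zeta=0$ and returns along $\operatorname{Im}\zeta=2\pi$. Zeros of $\psi_+$ do not obstruct deformations of the contour. Indeed, $\psi_+^{-2}$ is the derivative of a ratio of solutions and so has no residues.

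Near $\zeta_k$, $r$ is a power series in $(\zeta-\zeta_k)^p$, and $P^{1/4}\propto(\zeta-\zeta_k)^{1/2-\nu}$ to leading order. The exponents are:

| Case | $p$ | $\nu$ |
|---|---|---|
| $a>0$ | $2/3$ | $1/3$ |
| $a=0,\ Q\ne0$ | $1/3$ | $1/6$ |
| $a=Q=0$ | $1/2$ | $0$ |

Write $U=U_0+U_1/s$ with $U_0=B_0/(4\kappa^2P)$. For $a=0$ one has $B_0=2i\kappa q\,r^3(\Phi_hr-Q)$, and for Schwarzschild $sB=\Delta(\mu^2r^2+\Lambda)$. Let $d$ be the distance to the nearest $\zeta_k$. In all three cases Eq. (23) gives
$$U_0=O(d^{-2/3}),\qquad U_1=\frac{\nu^2-1/4}{(\zeta-\zeta_k)^2}+O(d^{-5/3}). \tag{28}$$

In terms of $\zeta$, Eq. (9) is an integral along the horizontal half-line ending at $\zeta$. On this half-line,
$$\int|U_0|\le C,\qquad\int|U_1|\le\frac Cd,\qquad\int\big|e^{-s(\zeta-\zeta')}U_0\big|\le C|s|^{-1/3}.$$
For $|s|d\ge1$, Gronwall's inequality gives
$$g=g_0+O\Big(\frac1{|s|d}\Big)+O(|s|^{-1/3}),\qquad g_0(\zeta)=\exp\int_{-\infty}^{\zeta}U_0\,d\zeta'. \tag{29}$$
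This also holds on the real axis up to $\zeta_m$. The function $g_0$ has a finite nonzero limit at each $\zeta_k$.

Put $\xi=|s|(\zeta_k-\zeta)/2$, and note that $s/|s|\to1$. By Eq. (29), the functions $e^{-s\zeta_k/2}\psi_+$ are locally bounded on $|\xi|>1$, $|\arg\xi|<7\pi/8$. By Eq. (28), every limit of them solves
$$\psi_{\xi\xi}=\Big[1+\frac{\nu^2-1/4}{\xi^2}\Big]\psi,$$
and by Eq. (29) it is asymptotic to $g_0(\zeta_k)e^{-\xi}$. The limit is therefore unique and equals $g_0(\zeta_k)(2\xi/\pi)^{1/2}K_\nu(\xi)$. Such Bessel models are familiar from the monodromy method [23].

Run the contour of Eq. (12) up the line $\operatorname{Re}\zeta=\delta$. Make a detour to the left of each $\zeta_k$, along the rays $\arg\xi=\pm3\pi/4$ and an arc of large fixed radius in $\xi$. By Eq. (29), $g$ is bounded away from zero on this contour. Outside the detours the integrand is $O(e^{-\delta\operatorname{Re}s})$, and on the rays it is $O(e^{-|\xi|})$. Dominated convergence applies.

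We have $(I_\nu/K_\nu)'=1/(\xi K_\nu^2)$, and $I_\nu/K_\nu\to\pm ie^{\pm i\pi\nu}/\pi$ along the two rays [22, §§10.28, 10.40]. Thus
$$-\int_{\infty e^{3\pi i/4}}^{\infty e^{-3\pi i/4}}\frac{\pi\,d\xi}{\xi K_\nu(\xi)^2}=2i\cos\pi\nu. \tag{30}$$
With $N_k=g_0(\zeta_k)^{-2}\neq0$, we obtain, uniformly in the half-strip,
$$sE(s)=2i\cos\pi\nu\,\sum_kN_k\,e^{-s\zeta_k}+o(1). \tag{31}$$

For Schwarzschild the sum has one term, so there are no highly damped modes. This agrees with the oblique sequences of Ref. [17], along which $\operatorname{Re}\omega$ is unbounded.

Otherwise the sum has simple zeros at $e^{2i(\pi-\alpha)s}=-N_2/N_1$, and it is bounded away from zero outside small discs around them. Rouché's theorem gives Eq. (4), and hence
$$\Delta A\to8\pi l_p^2\,\frac{\pi}{\pi-\alpha}>8\pi l_p^2. \tag{32}$$
For Reissner–Nordström this is $8\pi l_p^2\,r_+^2/r_-^2$, and the overtone spacing is the surface gravity of the *inner* horizon. For Kerr the spacing is that of the total transmission modes in the WKB analysis of Ref. [11].

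Eq. (31) also gives the exact error for $r_m<r_b$. At $s=n$ the integrand of Eq. (12) is periodic, so $E(n)=2\pi i\,b_n(n)$ wherever the mirror is. Choose $\rho^2>X_m$. Cauchy's estimate and Eq. (15) then give $n[b_n(s_n)-b_n(n)]\to0$. Inserting this in Eq. (14), we find
$$s_n=n-\frac{\cos\pi\nu}{\pi}\,g_0(\zeta_m)^2\,X_m^n\Big[\sum_kN_ke^{-n\zeta_k}+o(1)\Big]. \tag{33}$$
For Schwarzschild this is $s_n=n-(-X_m)^n[1+o(1)]/\pi$. In the other cases $0<\alpha<\pi$, so the sum cannot be small for two consecutive values of $n$. This proves Eq. (3) and the optimality of its rate.

It also follows that $\limsup|b_n(n)|^{1/n}=1$. For scalar fields on the prolate branches, this establishes the growth rate assumed in Ref. [20].

## 5 Area spectrum of a general stationary black hole

Consider a smooth spacetime with a future Killing horizon of constant surface gravity $\kappa>0$. Let its cross-section $\Sigma$ be compact, without boundary and of any positive dimension. No field equations are assumed.

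We use coordinates $(v,x,y)$ with $y\in\Sigma$, in which the horizon is $x=0$ and its generator $k=\partial_v$ is timelike for small $x>0$. The mirror is at $x=\epsilon$. Any invariant function with a simple zero on the horizon may serve as $x$, so the shape of the mirror is arbitrary.

The gauge potential, if present, is taken smooth and invariant, with zero component along $k$ on the horizon. A mode with the frequency (1) is then $\Psi=e^{-\kappa sv}u(x,y)$ with $u$ smooth.

On the horizon $\nabla x=\gamma k$ for some $\gamma>0$. The identity $\nabla(k^2)=-2\kappa k$ gives $k^2=-2\kappa x/\gamma+O(x^2)$. Since $(\nabla x-\gamma k)^2=O(x^2)$, it follows that
$$g^{xx}=2\kappa\gamma x+O(x^2),\qquad g^{xv}=\gamma+O(x),\qquad g^{xy}=O(x).$$
After division by $g^{xx}/x$, the wave equation becomes
$$\mathcal Pu\equiv xu_{xx}+(1-s)u_x+xYu_x+Lu=0. \tag{34}$$
Here $Y$ and $L$ are differential operators in $y$ of orders at most one and two, smooth in $x$ and polynomial in $s$. At $x=0$, the principal part of $L$ is the Laplacian $\nabla^2$ of a Riemannian metric on $\Sigma$.

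**The operators $G_n$.** Expanding $u$, $Y$ and $L$ in powers of $x$ gives
$$j(j-s)\,u_j=-\sum_{i<j}(iY_{j-1-i}+L_{j-1-i})\,u_i. \tag{35}$$
For $s$ near $n$ and $j<n$, this determines $u_j=p_ju_0$, where $p_j$ has order $2j$ and $p_0=1$. Then
$$\mathcal P\sum_{j<n}x^jp_ju_0=x^{n-1}G_n(s)u_0+x^nR_nu_0, \tag{36}$$
where $G_n(s)$ and $R_n$ have order at most $2n$ in $y$. By Eq. (35), $G_n\equiv G_n(n)$ has principal part $(\nabla^2)^n/[(n-1)!]^2$. The same construction produces the pole-skipping conditions [24] and the conformally invariant powers of the Laplacian [25].

By Keldysh's theorem [26], a lower-order perturbation of a self-adjoint elliptic operator on $\Sigma$ has discrete spectrum and a complete set of generalized eigenfunctions. So $G_n$ has infinitely many eigenvalues.

**Existence of the modes.** Put $s=n+\epsilon^n\tau$ with $\tau$ bounded, and let $\xi=x/\epsilon\in[0,1]$. We seek
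$$u=\sum_{j<n}x^jp_ju_0+\xi^nw,\qquad w=\tilde w-\sum_{j<n}\epsilon^jp_ju_0. \tag{37}$$
The mirror condition is $\tilde w|_{\xi=1}=0$. By Eq. (36), Eq. (34) holds if
$$G_n(s)u_0=n\tau\,w(0),\qquad Tw=-\epsilon^{n+1}R_nu_0. \tag{38}$$
Here, with primes denoting $\partial_\xi$,
$$Tw=\xi w''+(2n+1-s)w'+n(n-s)\frac{w-w(0)}{\xi}+\epsilon Y(\xi w'+nw)+\epsilon Lw. \tag{39}$$

Let $\mathcal X$ be the completion of the smooth functions vanishing at $\xi=1$ in the norm
$$\|w\|_{\mathcal X}^2=\|\xi w''\|^2+\|w'\|^2+\epsilon\|\xi^{1/2}\nabla w'\|^2+\|\epsilon\nabla^2w\|^2, \tag{40}$$
where $\|\cdot\|$ is the norm of $L^2([0,1]\times\Sigma)$. We first invert $T_0=\xi\partial_\xi^2+(n+1)\partial_\xi+\epsilon\nabla^2$. On an eigenspace $\epsilon\nabla^2=-\beta\le0$, integration by parts gives
$$\operatorname{Re}\langle T_0w,w'\rangle\ge(n+\tfrac12)\|w'\|^2,\qquad-\operatorname{Re}\langle T_0w,\beta w\rangle\ge\beta\|\xi^{1/2}w'\|^2+\|\beta w\|^2. \tag{41}$$
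The equation itself then bounds $\xi w''$. Hence $\|w\|_{\mathcal X}\le C\|T_0w\|$, uniformly in $\epsilon$.

On each eigenspace, a polynomial source has an entire power series solution. It can be made to vanish at $\xi=1$, because the regular homogeneous solution is positive there. The range of $T_0$ is thus dense, and $T_0:\mathcal X\to L^2$ has a uniformly bounded inverse.

Next we use Hardy's inequality $\|(w-w(0))/\xi\|\le2\|w'\|$, the bounds $\|w\|\le\|w'\|$ and $\|\nabla w\|^2\le\|w\|\,\|\nabla^2w\|$, and the elliptic estimate on $\Sigma$. The second-order coefficients of $L-\nabla^2$ are $O(\epsilon)$. Together these give $\|T-T_0\|_{\mathcal X\to L^2}=O(\epsilon^{1/2})$, so $T$ is also uniformly invertible for small $\epsilon$.

The second equation in (38) prescribes $T\tilde w$, with a source of norm at most $C\epsilon\|u_0\|_{H^{2n}}$. It therefore determines $\tilde w$, and $\|w(0)+u_0\|_{L^2(\Sigma)}\le C\epsilon\|u_0\|_{H^{2n}}$. The first equation becomes
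$$\big[G_n+n\tau+\mathcal E(\tau)\big]u_0=0,\qquad\|\mathcal E\|_{H^{2n}\to L^2}=O(\epsilon), \tag{42}$$
with $\mathcal E$ holomorphic in $\tau$.

The operator Rouché theorem [27] concerns a holomorphic Fredholm family $\mathcal F$ that is invertible on a circle. If $\|\mathcal F^{-1}\mathcal E\|<1$ on the circle, then $\mathcal F$ and $\mathcal F+\mathcal E$ have the same number of characteristic values inside it, counted with multiplicity. Apply this to $\mathcal F=G_n+n\tau$ on arbitrarily small circles around $-\lambda/n$. We obtain solutions with $u_0\ne0$ and $\tau\to-\lambda/n$, which is Eq. (5).

**Smoothness.** Suppose that source terms are added to Eq. (38). The estimates above and the ellipticity of $G_n$ bound $\|u_0\|_{H^{2n}}+\|\tilde w\|_{\mathcal X}$ by the $L^2$ norms of $u_0$ and of the sources. Commutators of the system with vector fields on $\Sigma$ are bounded from $H^{2n}\times\mathcal X$ to $L^2$, uniformly in $\epsilon$. Difference quotients and induction therefore bound all $y$-derivatives of $(u_0,\tilde w)$ in this space, again uniformly.

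Let $\vartheta=\xi\partial_\xi$. Then $w$ and $\vartheta w$ are continuous in $\xi$ with values in $C^\infty(\Sigma)$, and $w-w(0)$ and $\vartheta w$ are $O(\xi^{1/2})$. Eq. (38) has the form
$$(\vartheta+n)(\vartheta+n-s)\,[w-w(0)]=\xi H,$$
where $H$ is $C^l$ in $\xi$ whenever $w$ and $\vartheta w$ are.

For $\operatorname{Re}c>-1/2$, the only $O(\xi^{1/2})$ solution of $(\vartheta+c)Z=\xi H$ is $Z=\xi\int_0^1t^cH(t\xi)\,dt$. Both $Z/\xi$ and $Z'=H-cZ/\xi$ are then $C^l$. Using this with $c=n$ and then $c=n-s$ shows that $w$ and $\vartheta w$ are $C^{l+1}$. By induction $u$ is smooth, so it is a quasinormal mode.

**Absence of other limits.** We say that modes with $\epsilon\to0$, normalized by $\sup|u|=1$, have bounded angular frequency if each $y$-derivative is uniformly bounded. The modes just constructed have this property.

Suppose that such modes have $s\to s_0$, where $s_0$ is not a positive integer. Fix a positive integer $N>\operatorname{Re}s_0+1$. The remainder $Z=u-\sum_{j<N}x^jp_ju_0$ is uniformly bounded and vanishes to order $N$ at $\xi=0$. Integrating Eq. (34) once gives
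$$(\vartheta-s)Z=-\epsilon\int_0^\xi(\xi YZ'+LZ)\,d\xi+O(\epsilon^N\xi^N). \tag{43}$$
An integration by parts removes $Z'$ from the right side. So if $Z$ and all its $y$-derivatives are uniformly $O(\xi^\sigma)$, with $-1<\sigma\le N-1$, the right side and its $y$-derivatives are $O(\epsilon\xi^{\sigma+1})$.

If $\sigma+1<\operatorname{Re}s_0$, solving from $\xi=1$ improves the bound on $Z$ to $O(\xi^{\sigma+1})$. If $\sigma+1>\operatorname{Re}s_0$, solving from $\xi=0$ gives $Z=O(\epsilon)$. Start from some $\sigma\in(-1,0]$ with $\operatorname{Re}s_0-\sigma\notin\mathbb Z$. After finitely many steps we reach $u=u_0+O(\epsilon)$. The mirror condition then forces $u=O(\epsilon)$, contradicting the normalization.

The limiting frequencies are thus exactly $s=1,2,\dots$. For each $n\ge2$, Eq. (2) gives
$$\Delta A=8\pi l_p^2\,\big[1+O(\epsilon^{n-1})\big]. \tag{44}$$
Eq. (5) proves Hod's formula [15] for every such horizon and identifies the coefficient of the correction. For example, Schwarzschild with $x=r/2M-1$ has $G_1=\nabla^2-1$, so $s_1=1+(\ell^2+\ell+1)\epsilon+o(\epsilon)$.

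No field equations were used. In a theory whose first law involves the Wald entropy [28], the same frequencies give the entropy spacing $2\pi$.

## 6 Conclusions and discussions

For a Kerr–Newman black hole in a cavity, the mode condition is the vanishing of an integral over one Euclidean period. When the mirror lies inside the bounce radius, the endpoints dominate this integral. They produce the factor $1-e^{-2\pi is}$, and with it the spacing $8\pi l_p^2$. When the mirror lies outside, the turning points dominate and the spacing changes.

The Euclidean period is the same in both situations. It therefore does not fix the spacing by itself, as Ref. [7] proposed. It does fix it throughout $r_+<r_m<r_b$, a range that includes $r_m\le5r_+/4$ at every nonextremal spin and charge. The same ladder of frequencies belongs to every nondegenerate Killing horizon with compact cross-section, in the limit of a close mirror.

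Our statements about frequencies are proved, while their reading as an area spectrum rests on the postulate (2). We have not treated higher spins, the oblate angular branches, or a mirror exactly at $r_b$. For nonseparable backgrounds, the limit $\epsilon\to0$ is taken at fixed $n$. Whether Eq. (3) holds at a fixed mirror for all analytic horizons remains open.
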